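# Sectional Samuel functions and invariants of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the asymptotic Samuel function to generic sections of an ideal. This gives intrinsic formulas, in arbitrary codimension, for the lower-dimensional H-functions of Benito and Villamayor and for Hironaka's order function in positive characteristic. We determine exactly which pairs of values these two invariants can take. We also extend the formula for the H-functions to all formally equidimensional local rings, including those of mixed characteristic.

## 1. Introduction

A *variety* is a reduced equidimensional scheme of finite type over a perfect field $k$ of characteristic $p\ge0$. Let $X$ be a variety of dimension $d$, and let $\zeta\in X$ be a point of multiplicity $m>1$.

The multiplicity is refined by Hironaka's order function $\operatorname{ord}^{(d)}_X$ [V1] and by the function $\text{H-ord}^{(d)}_X$ [BV1, BV2]. When $j$ further variables can be eliminated, there are also functions $\text{H-ord}^{(d-j)}_X\le\operatorname{ord}^{(d-j)}_X$, which agree if $p=0$ [BV2]. The definitions are recalled in §3.

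### Known results

Benito, Bravo and Encinas introduced the Samuel slope $\mathcal S\text{-Sl}$ of a local ring. They proved [BBE1, Theorem 8.12] that
$$\text{H-ord}^{(d)}_X(\zeta)=\min\{\mathcal S\text{-Sl}(\mathcal O_{X,\zeta}),\ \operatorname{ord}^{(d)}_X(\zeta)\},$$
and that slope $1$ forces $\operatorname{ord}^{(d)}_X(\zeta)=1$ when $\zeta$ is closed.

The best results I know of are in their sequel [BBE2], which builds on [BEG]:

* $\mathcal S\text{-Sl}(\mathcal O_{X,\zeta})=\text{H-ord}^{(d)}_X(\zeta)\le\operatorname{ord}^{(d)}_X(\zeta)$, with equality if $p=0$.
* The slope of a reduced, non-regular, excellent local ring is rational.
* For *hypersurfaces* in regular local rings, a "refined Samuel slope", defined by generic linear cuts, equals the invariant $\delta$ of Hironaka's polyhedron.

Also, $\operatorname{ord}^{(d)}_X$ can be read from the Nash multiplicity sequences of arcs [BEP].

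These results leave three gaps. When the slope is $1$, its refinement covers only hypersurfaces. When $p>0$ and the slope exceeds $1$, the Samuel function gives only a lower bound for $\operatorname{ord}^{(d)}_X$. Without a base field, the link with resolution invariants again covers only hypersurfaces. We close all three gaps.

### Definitions

Let $(A,\mathfrak m,\kappa)$ be a Noetherian local ring of dimension $h$. Its asymptotic Samuel function is $\bar\nu(f)=\lim_n\nu_{\mathfrak m}(f^n)/n$. For an ideal $I=(y_1,\dots,y_c)\subset\mathfrak m$ and $j\ge0$, take indeterminates $T_{il}$ and put
$$A_j=A[T]_{\mathfrak mA[T]}/(L_1,\dots,L_j),\qquad L_i=\sum_l T_{il}y_l .$$
Define
$$\bar\nu^{[j]}(I)=\min_l\bar\nu_{A_j}(y_l).$$
By Lemma 2.1, this does not depend on the generators.

For $0\le j<h$, a *frame* is a minimal system of generators $(u;y)=(u_1,\dots,u_{h-j};y_1,\dots,y_c)$ of $\mathfrak m$. Set
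$$\sigma_j(A)=\sup_{(u;y)}\bar\nu^{[j]}(y).$$
Thus $\sigma_0$ is the Samuel slope. The idea of using generic cuts comes from [BBE2].

### New results

**Theorem A.** Let $A=\mathcal O_{X,\zeta}$.

1. For every $0\le j<\dim A$ for which the left side is defined,
$$\text{H-ord}^{(d-j)}_X(\zeta)=\sigma_j(A).$$
2. Let $\Delta$ be the ideal of the diagonal in the local ring of $X\times_kX$ at the point $\zeta$ of the diagonal. In every characteristic,
$$\operatorname{ord}^{(d)}_X(\zeta)=\bar\nu^{[d]}(\Delta).$$

The case $j=0$ of (1) is the equality of [BBE2]. Proposition 5.1 gives an intrinsic formula for every $\operatorname{ord}^{(d-j)}_X$.

**Theorem B.** In the situation of Theorem A(1), suppose that $s=\sigma_j(A)$ is finite, and write $s=a/b$ in lowest terms. Put $o=\operatorname{ord}^{(d-j)}_X(\zeta)$, so that $1\le s\le o$.

1. If $p=0$, or if $b$ has a prime factor other than $p$, then $o=s$.
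2. If $b>1$ is a power of $p$, then $o\le\dfrac{a-1}{b-1}$.
3. If $p>0$ and $b=1$, then $o\le\dfrac{pa}{p-1}$. If moreover $\zeta$ is closed, then $o\le\dfrac{pa-1}{p-1}$.
4. If $j=0$ and $o>s$, then $\max\{p,b\}$ divides $m$.

Conversely, for every $k$ and $j$, every rational pair $1\le s\le o$ allowed by (1)–(3) occurs. This holds separately for closed and for non-closed points.

The implication "$s=1\Rightarrow o=1$ at closed points" of [BBE1] is the case $j=0$, $a=1$ of (3).

Without a base field we use Hironaka's trick, the device by which the H-functions are shown to be invariants. Fix $N\ge1$ and grade $A[t^{\pm1}]$ by $\deg t=-1$. The ring $B_0=A[t,\mathfrak m/t^N]$ is the chart obtained from $\operatorname{Spec}A[t]$ by $N$ point blow-ups along the line $V(\mathfrak m)$.

A *$j$-test of length $\lambda$* is a sequence of blow-up charts $B_{l+1}=B_l[Q_l/t]$, for $0\le l<\lambda$. Here $Q_l\subset B_l$ is a homogeneous prime containing $t$, and we require:

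* $B_l/Q_l$ is regular of dimension $h-j$;
* $\operatorname{mult}(B_l)_{Q_l}=\operatorname{mult}A$;
* $Q_l\cap B_{l-1}=Q_{l-1}$ if $l\ge1$.

**Theorem C.** Let $A$ be any formally equidimensional Noetherian local ring, and let $0\le j<\dim A$. Then $\sigma_j(A)$ is $\infty$ or a rational number with denominator at most $\operatorname{mult}A$. For every $N$, the supremum of the lengths of the $j$-tests is
$$\lfloor N(\sigma_j(A)-1)\rfloor .$$

## 2. A valuative formula

A *point* of $A$ is a local homomorphism $P:A\to O$, where $O$ is the valuation ring of a complete algebraically closed field $\Omega$ with a nontrivial real valuation $v$. Write $v_P=v\circ P$. Every point extends to the strict henselization of $A$.

We enlarge $\Omega$ freely. *Gauss variables* are elements of an enlarged $O$ whose residues are algebraically independent over the old residue field. A *Gauss point* of a regular local ring is a point for which $v_P$ is the order valuation.

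For $0\ne\varepsilon\in\Omega^c$ put $v(\varepsilon)=\min v(\varepsilon_l)$. The *direction* of $\varepsilon$ is the point of $\mathbb P^{c-1}$ given by the residue of $\varepsilon/\varpi$, where $v(\varpi)=v(\varepsilon)$.

If $I=(y_1,\dots,y_c)$ and $v_P(I)<\infty$, let $\operatorname{tr}_P(I)$ be the transcendence degree over $\kappa$ of the direction of $P(y)$. This is the transcendence degree of the centre of $P$ on the blow-up of $I$, so it depends only on $I$ and $P$.

**Lemma 2.1.**

(a) $\bar\nu^{[j]}(I)=\inf\{v_P(I)/v_P(\mathfrak m):\ v_P(I)<\infty,\ \operatorname{tr}_P(I)\ge j\}$.

(b) The analytic spread satisfies $\ell(I)\le j$ if and only if $\operatorname{tr}_P(I)<j$ for all $P$ with $v_P(I)<\infty$. It suffices to test points whose kernel is a minimal prime.

(c) $\bar\nu^{[j]}$ is unchanged by a flat local extension $A\to A'$ such that $\mathfrak mA'$ is the maximal ideal.

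*Proof.* (a) For $j=0$ this is Rees's valuation theorem [HS, Chapter 10]. We apply that case to $A_j$. It remains to show that a point $P$ with $v_P(I)<\infty$ extends to $A_j$ exactly when $\operatorname{tr}_P(I)\ge j$.

Let $Z\subset\mathbb P^{c-1}_\kappa$ be the closure of the direction of $P(y)$. Let $\Lambda\subset Z\times\mathbb A^{jc}$ be defined by $\sum_lT_{il}Y_l=0$ for $1\le i\le j$. It is a vector bundle of rank $j(c-1)$ over $Z$. It dominates $\mathbb A^{jc}$ if and only if $\dim Z\ge j$.

An extension of $P$ gives a point of $\Lambda$ over the generic point of $\mathbb A^{jc}$, so $\dim Z\ge j$.

Conversely, suppose $\dim Z\ge j$, and say $v_P(y_1)=v_P(I)$. Take Gauss variables for the $T_{il}$ with $l\ge2$, and solve $L_i=0$ for $T_{i1}\in O$. The residues give the generic point of $\Lambda$. Hence the residues of all the $T_{il}$ are algebraically independent over $\kappa$, and $P$ extends.

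(b) The closed fibre of the blow-up has dimension $\ell(I)-1$. Each of its points is the centre of a discrete valuation of the function field of some component of the blow-up.

(c) The map $A_j\to A'_j$ is faithfully flat and extends the maximal ideal to the maximal ideal. So it preserves orders. ∎

## 3. Presentations

In §§3–6, $A=\mathcal O_{X,\zeta}$ and $h=\dim A$. Choose a closed point $\xi\in\overline{\{\zeta\}}$ of multiplicity $m$. We use two published results, both restated in [BBE1, §§7–8].

**(P1) Presentation of the multiplicity** [V2]. There is an étale neighbourhood $X'=\operatorname{Spec}S[\theta_1,\dots,\theta_e]$ of $\xi$ that is finite and torsion free of generic rank $m$ over a smooth domain $S$. The minimal polynomial $f_i$ of $\theta_i$ lies in $S[x_i]$, and $S[\theta_i]=S[x_i]/(f_i)$. Its degree $m_i$ equals its order at the lifts $\xi'$ and $\zeta'$ of $\xi$ and $\zeta$.

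Put $V=\operatorname{Spec}S[x_1,\dots,x_e]$. Let $\mathcal G$ be the differential Rees algebra on $V$ generated by the $f_iW^{m_i}$.

**(P2) Simplified presentations** [BV2, Theorem 6.5]. Suppose that Hironaka's invariant satisfies $\tau_{\mathcal G,\xi'}\ge e+j$. This is the condition under which the functions of dimension $d-j$ are defined. After passing to an étale neighbourhood in $V$, there exist:

* a smooth morphism $\beta:V\to V_j$, with $V_j$ smooth of dimension $d-j$;
* functions $z_1,\dots,z_{e+j}$ whose differentials form a basis of $\Omega_\beta$;
* monic polynomials $g_i\in\mathcal O_{V_j}[z_i]$ of degrees $n_i$, with $g_iW^{n_i}\in\mathcal G$.

Let $\mathcal E=\mathcal G\cap\mathcal O_{V_j}[W]$ be the elimination algebra. Then $\mathcal G$ has the same integral closure as the algebra generated by $\mathcal E$ and the Hasse derivatives $\partial^{(l)}g_i\,W^{n_i-l}$, for $0\le l<n_i$.

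For $j=0$ the hypothesis always holds, and one may take $V_0=\operatorname{Spec}S$ and $g_i=f_i$.

### The invariants

Let $(S',\mathfrak n,\kappa')$ be the local ring of $V_j$ at $\beta(\zeta')$, with order valuation $\nu$. The value of a valuation $v$ on a Rees algebra is $\inf v(g)/l$, taken over its elements $gW^l$ with $l\ge1$. This value depends only on the integral closure of the algebra. The invariants are
$$\operatorname{ord}^{(d-j)}_X(\zeta)=\nu(\mathcal E),\qquad \text{H-ord}^{(d-j)}_X(\zeta)=\sup_{\varphi\in S'^{\,e+j}}\operatorname{Sl}(\varphi),$$
where
$$\operatorname{Sl}(\varphi)=\min_{i,\ l<n_i}\Big\{\nu(\mathcal E),\ \frac{\nu(\partial^{(l)}g_i(\varphi_i))}{n_i-l}\Big\}$$
is the slope of the presentation in the variables $z_i-\varphi_i$.

Since $g_i$ has order $n_i$ at $\zeta'$, its reduction in $\kappa'[z_i]$ is a power of a linear polynomial. After translating the $z_i$ by elements of $S'$, the maximal ideal at $\zeta'$ is therefore $(\mathfrak n,z)$. Then $\dim S'=h-j$ and $\operatorname{Sl}(0)\ge1$.

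### The function $\gamma$

Let $R$ be the strict henselization of $\mathcal O_{V,\zeta'}$, and let $I_X\subset R$ be the ideal of $X'$. Then $\tilde A=R/I_X$ is the strict henselization of $A$. A *point of $X$* means a point of $R$ that kills $I_X$. We write $\mathfrak m$ for the maximal ideals of $A$, $\tilde A$ and $R$.

*Coordinates* are elements of $R$ whose differentials form a basis of $\Omega_{R/k}$. As $k$ is perfect, every regular system of parameters extends to coordinates. Let $D^\alpha$ be the associated Hasse derivatives.

For a point $P$ of $R$ and $\varepsilon\in O^{d+e}$ with $v(\varepsilon)>0$, define a point $P+\varepsilon$ by
$$(P+\varepsilon)(g)=\sum_\alpha P(D^\alpha g)\,\varepsilon^\alpha .$$
By uniqueness of lifts along étale maps, these are all the points with the same reduction as $P$ and the same restriction to $k$. A change of coordinates preserves $v(\varepsilon)$. It acts on the residue of $\varepsilon/\varpi$ by the Jacobian matrix at the closed point.

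Put
$$\gamma(P)=v_P(\mathcal G)=\min_{i,\ |\alpha|<m_i}\frac{v_P(D^\alpha f_i)}{m_i-|\alpha|}.$$
From $f_i\in\mathfrak m^{m_i}$ and Taylor's formula we get
$$\gamma(P)\ge v_P(\mathfrak m),\qquad \gamma(P+\varepsilon)\ge\min\{\gamma(P),v(\varepsilon)\}.\tag{3.1}$$

Map the coefficients of $g_i$ to $O$ by $P$, and let $\rho,\rho'$ range over the roots of the resulting polynomial. By (P2) and the Newton polygon,
$$\gamma(P)=\min_{i,\rho}\{v_P(\mathcal E),\ v(P(z_i)-\rho)\}.\tag{3.2}$$
Moreover,
$$v(\rho-\rho')\ge v_P(\mathcal E).\tag{3.3}$$
Indeed, the $l$-th elementary symmetric function of the root differences is a weighted homogeneous polynomial of degree $l$ in the coefficients of $g_i$. It is translation invariant, so it is the same polynomial in the Hasse derivatives of $g_i$. It therefore lies in $\mathcal E$ in degree $l$, which gives (3.3).

Consequently,
$$\gamma(P)=v_P(\mathcal E)\quad\text{if } P(g_i)=0\text{ for all } i.\tag{3.4}$$

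A *root point* is a point $P_0$ of $R$ that restricts to a Gauss point of $S'$ and sends each $z_i$ to a root of $g_i$. Any choice of roots gives one. It satisfies
$$v_{P_0}(\mathfrak m)=1,\qquad\gamma(P_0)=\operatorname{ord}_X^{(d-j)}(\zeta).\tag{3.5}$$
For $j=0$ we can take $P_0$ to be a point of $X$, by extending a Gauss point of $S'$ to $S[\theta_1,\dots,\theta_e]$.

## 4. The geometric meaning of $\gamma$

Let $\operatorname{In}f_i$ be the form of degree $m_i$ whose coefficients are the residues of the $D^\alpha f_i$ with $|\alpha|=m_i$. These forms define a cone $C\subset\mathbb A^{d+e}$ over the residue field of $R$, compatibly with changes of coordinates.

Take the $x_i$ together with coordinates of $S$. Then $\operatorname{In}f_i$ is monic in the variable corresponding to $x_i$ and involves no other $x$-variable. Hence $\dim C=d$.

The next lemma says that $\gamma(P)$ is the scale at which $X$, seen from $P$, stops looking like a cone.

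**Lemma 4.1.** Let $P$ be a point of $R$.

(a) If $P+\varepsilon$ is a point of $X$ and $v(\varepsilon)<\gamma(P)$, then the direction of $\varepsilon$ lies in $\mathbb P(C)$.

(b) There is a point $P+\varepsilon$ of $X$ with $v(\varepsilon)\ge\gamma(P)$.

(c) Suppose $\gamma(P)=v(\varpi)<\infty$ with $\varpi\in O$, and let $K$ be the residue field of $O$. After enlarging $\Omega$, there is a point $P+\varepsilon$ of $X$ with $v(\varepsilon)=\gamma(P)$ such that the residue of $\varepsilon/\varpi$ is the generic point of a $d$-dimensional $K$-variety $Z\subset\mathbb A^{d+e}$ that is not a cone with vertex $0$.

*Proof.* (a) Consider $0=\sum P(D^\alpha f_i)\varepsilon^\alpha$. The terms with $|\alpha|\ne m_i$ have value greater than $m_iv(\varepsilon)$. So $\operatorname{In}f_i$ vanishes on the direction of $\varepsilon$.

For (b) and (c), use the $x_i$ and coordinates of $S$.

(b) By integrality, $P|_S$ extends to a homomorphism $Q:S[\theta_1,\dots,\theta_e]\to O$. The element $Q(\theta_i)-P(x_i)$ is a root of $\sum_lP(\partial^{(l)}f_i)T^l$. Its value is therefore at least $\gamma(P)$. Thus $Q$ is the restriction of a point $P+\varepsilon$ as required.

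(c) Take Gauss variables $T=(T_1,\dots,T_d)$, and put
$$F_i(T,Z_i)=\varpi^{-m_i}\sum_\alpha P(D^\alpha f_i)\,(\varpi T,\varpi Z_i)^\alpha .$$
This is a monic polynomial in $Z_i$ with integral coefficients. Its reduction $\bar F_i\in K[T,Z_i]$ has total degree $m_i$.

Choose $i$ attaining the minimum in the definition of $\gamma(P)$. Then $\bar F_i$ also has a term of lower degree, so it has an inhomogeneous irreducible factor $\Phi$. This factor involves $Z_i$, because $\bar F_i$ is monic in $Z_i$. Choose a root $\eta_i$ of $F_i$ whose residue is a root of $\Phi(\bar T,Z_i)$.

Define $Q$ on $S[\theta_i]$ by $Q|_S=P|_S+\varpi T$ and $Q(\theta_i)=P(x_i)+\varpi\eta_i$. Extend it to $S[\theta_1,\dots,\theta_e]$ by integrality. For every $l$, the element $\eta_l=(Q(\theta_l)-P(x_l))/\varpi$ is a root of $F_l$. So it is integral, and its residue is algebraic over $K(\bar T)$.

Take $\varepsilon=\varpi(T,\eta)$. The locus $Z$ of $(\bar T,\bar\eta)$ has dimension $d$. It projects dominantly onto $V(\Phi)$, which is not a cone. Hence $Z$ is not a cone. ∎

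For a regular closed subscheme $Y\subset\operatorname{Spec}R$ of positive dimension, let $w(Y)$ be the value of $\gamma$ at a Gauss point of $Y$. This is the order of $\mathcal G|_Y$. Every point $P$ of $Y$ satisfies $\gamma(P)\ge w(Y)v_P(\mathfrak m)$.

**Proposition 4.2.** If $\dim Y=h-j\ge1$, then $w(Y)=\bar\nu^{[j]}(I_Y\tilde A)$.

*Proof.* Put $w=w(Y)\ge1$. Choose coordinates $(u_1,\dots,u_{d-j},y_1,\dots,y_{e+j})$ with $I_Y=(y)$. We use Lemma 2.1(a) for both inequalities.

*The inequality $\bar\nu^{[j]}\ge w$.* Let $Q$ be a point of $X$ with $v_Q(y)<w\,v_Q(\mathfrak m)$. We must show that $\operatorname{tr}_Q(y)<j$.

The assumption forces $w>1$. So for $|\beta|<m_i$, the restriction of $D_y^\beta f_i$ to $Y$ has order greater than $m_i-|\beta|$. Thus $\operatorname{In}f_i$ involves only the $y$-variables. Therefore $C=\mathbb A^{d-j}\times C'$ with $\dim C'=j$.

The point $P=Q+(0,-Q(y))$ lies on $Y$, and $v_P(\mathfrak m)\ge v_Q(\mathfrak m)$. Hence $v_Q(y)<\gamma(P)$. Since $Q=P+(0,Q(y))$, Lemma 4.1(a) puts the direction of $Q(y)$ in $\mathbb P(C')$. This has dimension less than $j$, as required.

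*The inequality $\bar\nu^{[j]}\le w$.* Assume $w<\infty$. Apply Lemma 4.1(c) to a Gauss point $P$ of $Y$, obtaining $Q=P+\varepsilon$ and $Z$. The $y$-part of $\varepsilon$ is $Q(y)$.

Let $Z'$ be the closure of the projection of $Z$ to the $y$-space. Then $\dim Z'\ge j$. If equality holds, then $Z=\mathbb A^{d-j}\times Z'$, so $Z'$ is not a cone. In either case $Z'\ne\{0\}$, and its image in projective space has dimension at least $j$.

Thus $v_Q(y)=w$ and $\operatorname{tr}_Q(y)\ge j$. Since $v_Q(\mathfrak m)\ge1$, the inequality follows. ∎

## 5. Proof of Theorem A

### Part (1)

Both sides are at least $1$. Fix a real number $w>1$ and put $N=\lceil w\rceil$. It suffices to prove that the following are equivalent:

* (i) $\operatorname{Sl}(\varphi)\ge w$ for some $\varphi\in S'^{\,e+j}$.
* (ii) Some regular $Y\subset\operatorname{Spec}R$ of dimension $h-j$ has $w(Y)\ge w$. Call such a $Y$ *good*.
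* (iii) Some frame of $A$ has $\bar\nu^{[j]}(y)\ge w$.

For regular $Y$ of dimension $h-j$, put $J_Y=I_Y+\mathfrak m^N$. All these ideals have the same colength, so any inclusion between two of them is an equality.

*Step 1: goodness depends only on $J_Y$.* Suppose that $Y$ is good and $J_{Y'}=J_Y$. A Gauss point $P'$ of $Y'$ has $v_{P'}(I_Y)\ge N$. As in Proposition 4.2, write $P'=P+\varepsilon$ with $P$ on $Y$ and $v(\varepsilon)\ge N$. Then $v_P(\mathfrak m)\ge1$, so $\gamma(P)\ge w$. By (3.1), $\gamma(P')\ge w$.

*Step 2: (i) is equivalent to (ii), and all good $Y$ have the same $J_Y$.* Let $\tilde S\subset R$ be the strict henselization of $S'$. For $\varphi$ with entries in $\mathfrak n\tilde S$, put $Y_\varphi=V(z-\varphi)$. By (P2), $w(Y_\varphi)=\operatorname{Sl}(\varphi)$. A vector $\varphi$ as in (i) has entries in $\mathfrak n$, so (i) implies (ii).

Now let $Y$ be good. Then $g_i|_Y$ has order greater than $n_i$. So the initial form of $g_i$, which is monic in $z_i$, vanishes in $\operatorname{gr}\mathcal O_Y$. Hence $\operatorname{gr}\tilde S\to\operatorname{gr}\mathcal O_Y$ is finite. It is a linear map of polynomial rings in $h-j$ variables over the same field, so it is an isomorphism.

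It follows that there are $\varphi_i\in\mathfrak n\tilde S$ with $z_i-\varphi_i\in J_Y$. Then $J_Y=J_{Y_\varphi}$, and $Y_\varphi$ is good by Step 1.

Suppose that $Y_\varphi$ and $Y_{\varphi'}$ are both good. Fix a Gauss point of $\tilde S$. By (3.2), both $\varphi_i$ and $\varphi'_i$ differ from any root of $g_i$ by elements of value at least $w$. Thus $\varphi\equiv\varphi'\pmod{\mathfrak n^N\tilde S}$. This proves that $J_Y$ is the same ideal $J$ for all good $Y$.

The Galois group of $\tilde S$ over the henselization of $S'$ preserves $\operatorname{Sl}$. So it fixes the class of $\varphi$ modulo $\mathfrak n^N$. We may therefore choose $\varphi$ in $S'$, which gives (i).

*Step 3: (ii) is equivalent to (iii).* Given a frame $(u;y)$ of $\tilde A$, lift $y$ to $R$. Adjoin elements of $I_X$ that give a basis of $(I_X+\mathfrak m^2)/\mathfrak m^2$. Together these define a regular $Y$ of dimension $h-j$ with $I_Y\tilde A=(y)$. By Proposition 4.2, $Y$ is good exactly when $\bar\nu^{[j]}(y)\ge w$. With Lemma 2.1(c), this shows that (iii) implies (ii).

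Assume (ii). Apply Lemma 4.1(b) to a Gauss point $P$ of a good $Y$. It gives $v_P(I_X)\ge w$, so $I_X\subset J$. Hence $\tilde A/J\tilde A=R/J$, and this ring has embedding dimension $h-j$ because $N\ge2$.

There is therefore a frame of $\tilde A$ with $(y)\subset J\tilde A$. The subscheme attached to any such frame has $J_Y=J$, so $\bar\nu^{[j]}(y)\ge w$ by Step 1. Conversely, by Step 2, every frame with $\bar\nu^{[j]}(y)\ge w$ satisfies $(y)+\mathfrak m^N=J\tilde A$.

So $J\tilde A$ is stable under all automorphisms of $\tilde A$. Galois descent for $A/\mathfrak m^N\to\tilde A/\mathfrak m^N$ gives an ideal $J_0\subset A$ with $J_0\tilde A=J\tilde A$. The ring $A/J_0$ has embedding dimension $h-j$, so $A$ has a frame with $(y)\subset J_0$. This frame satisfies (iii). ∎

### Part (2)

By Lemma 2.1(c) we may replace $X$ by $X'$. Let $\mathfrak M$ be the maximal ideal of $\mathcal O_{X\times X,\zeta}$. A point of this ring is a pair $(P,Q)$ of points of $A$ with the same reduction and the same restriction to $k$.

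Extend $P$ to $R$ and write $Q=P+\varepsilon$. The differences of the coordinates generate $\Delta$. Hence
$$v(\Delta)=v(\varepsilon),\qquad v(\mathfrak M)=\min\{v_P(\mathfrak m),v(\varepsilon)\},$$
and $\operatorname{tr}(\Delta)$ is the transcendence degree of the direction of $\varepsilon$. Define, intrinsically,
$$\operatorname{diam}(P)=\inf\{v_{(P,Q)}(\Delta):\ Q\ne P,\ \operatorname{tr}_{(P,Q)}(\Delta)\ge d\}.$$

The variety $\mathbb P(C)$ has dimension $d-1$. An irreducible $d$-dimensional affine variety that is not a cone has $d$-dimensional image in projective space. So Lemma 4.1(a) and (c) give
$$\operatorname{diam}(P)=\gamma(P),\tag{5.1}$$
and the infimum is attained when it is finite.

Put $o=\operatorname{ord}^{(d)}_X(\zeta)$. By (3.4) with $g_i=f_i$, every pair with $\operatorname{tr}(\Delta)\ge d$ satisfies
$$v(\Delta)\ge\gamma(P)=v_P(\mathcal E)\ge o\,v_P(\mathfrak m)\ge o\,v(\mathfrak M).$$
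If $o<\infty$, take for $P$ a root point on $X$, and choose $Q$ attaining (5.1). Then $v(\Delta)=o$ and $v(\mathfrak M)=1$ by (3.5). Lemma 2.1(a) now gives $\bar\nu^{[d]}(\Delta)=o$. ∎

**Proposition 5.1.** In the situation of Theorem A(1),
$$\operatorname{ord}^{(d-j)}_X(\zeta)=\max\{\operatorname{diam}(P):\ P\text{ a point of }A,\ v_P(\mathfrak m)=1,\ \operatorname{tr}_P(\mathfrak m)\ge h-j-1\}.$$

*Proof.* Points and pairs of points lift along étale maps, so (5.1) applies. Call the left side $o$.

Let $P$ be as in the statement, with $\gamma(P)>1$. The direction of $\mathfrak m$ at $P$ is then a zero of the initial forms of the $g_i$. Therefore $v_P(\mathfrak n)=1$ and $\operatorname{tr}_P(\mathfrak n)\ge h-j-1$. This says that $P|_{S'}$ is a Gauss point, so $\gamma(P)\le\nu(\mathcal E)=o$.

If $o>1$, move a root point onto $X$ by Lemma 4.1(b). This preserves the value and the direction of $\mathfrak m$, and the new point has $\gamma\ge o$ by (3.1). If $o=1$, use a root point on $X$ for $j=0$. ∎

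## 6. Proof of Theorem B

By Theorem A, $s=\text{H-ord}^{(d-j)}_X(\zeta)$. Suppose $o>s$. The idea of differentiating an initial form that is not a $p$-th power appears, for $s=1$, in the proof of [BBE1, Theorem 8.12].

### The initial form

The values of $\operatorname{Sl}$ below $o$ have bounded denominators. After a translation we may therefore assume $\operatorname{Sl}(0)=s$.

Fix a root point $P_0$ and put $r=h-j$. The graded ring $\operatorname{gr}\Omega$ of the valuation is a domain. It contains $\operatorname{gr}S'=\kappa'[U_1,\dots,U_r]$.

All roots of $g_i$ have value at least $s$. By (3.3) they have a common class $\bar\rho_i$ in degree $s$. If every $\bar\rho_i$ lay in $\kappa'[U]$, lifting them to $\varphi_i\in S'$ would give $\operatorname{Sl}(\varphi)>s$. So we may fix $i$ with $\bar\rho_i\notin\kappa'[U]$, and we drop the index.

Let $F\in\kappa'[U][Z]$ be the initial form of $g$ when $z$ has weight $s$. Then $F=(Z-\bar\rho)^n$.

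Suppose $(Z-\bar\rho)^{n'}\in\kappa'[U][Z]$ for some $n'\ge1$. Let $q'$ be the largest power of $p$ dividing $n'$, with $q'=1$ if $p=0$. The coefficient of $Z^{n'-q'}$ shows that $\bar\rho^{\,q'}\in\kappa'[U]$.

Taking $n'=n$ shows that $p>0$. It also shows that there is a least power $q>1$ of $p$ with $H=\bar\rho^{\,q}\in\kappa'[U]$. This $q$ divides every such $n'$, and
$$F=(Z^q-H)^{n/q}.$$
The form $H$ has degree $qs$. It is not a $p$-th power in $\kappa'[U]$, by minimality of $q$. In particular $b\mid q$, which proves (1).

For (4), take $g=f_i$. Every monic irreducible factor of $g$ over $\operatorname{Frac}S$ has coefficients in $S$, and its initial form is a power of $Z-\bar\rho$. So its degree is divisible by $q$. Every field factor of $S[\theta_1,\dots,\theta_e]\otimes_S\operatorname{Frac}S$ contains a root of $g$, so its degree is also divisible by $q$. Hence $q\mid m$, which proves (4).

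### The bounds

Choose coordinates $u_1,\dots,u_{d-j}$ of $S'$. Take the first $r$ to be regular parameters, and the others to lift a separating transcendence basis of $\kappa'/k$. The operators $D^\alpha_u$ act on the coefficients of $g$. Since $\mathcal G$ is differential, (3.5) gives
$$o\le\frac{v_{P_0}(D_u^\alpha g)}{n-|\alpha|}\qquad(|\alpha|<n).\tag{6.1}$$

Suppose first that $\alpha$ involves only $u_1,\dots,u_r$. Then $D^\alpha_u$ lowers orders by at most $|\alpha|$, and it induces the $\kappa'$-linear Hasse derivative on $\kappa'[U]$. So the class of $P_0(D^\alpha_ug)$ in degree $ns-|\alpha|$ is the coefficient of $T^\alpha$ in
$$F(U+T,\bar\rho)=\big(H(U)-H(U+T)\big)^{n/q}.$$

Let $\mu\ge1$ be the order in $T$ of $H(U+T)-H(U)$. Some coefficient with $|\alpha|=\mu n/q$ is nonzero. By (6.1),
$$o\le\frac{qs-\mu}{q-\mu}\qquad\text{if }\mu<q.\tag{6.2}$$
The right side is nondecreasing in $\mu$, because $s\ge1$.

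*The case $b>1$.* Here $p\nmid a$ and $\deg H=aq/b$. Substituting $T=\lambda U$ gives
$$H(U+\lambda U)-H(U)=\big((1+\lambda^{q/b})^a-1\big)H(U).$$
This has order exactly $q/b$ in $\lambda$. Hence $\mu\le q/b$, and (6.2) gives $o\le(a-1)/(b-1)$. This proves (2).

*The case $b=1$.* If $\mu=1$, then
$$o\le\frac{qa-1}{q-1}\le\frac{pa-1}{p-1}.$$
Otherwise $H\in\kappa'[U_1^p,\dots,U_r^p]$. Then some coefficient of $H$ is not a $p$-th power. So $\kappa'$ is imperfect, and $\zeta$ is not closed.

In that case $\partial H/\partial u_l\ne0$ for some $l>r$. The Hasse derivatives in $u_l$ preserve the powers of $\mathfrak n$, and they act on $\kappa'[U]$ through the coefficients. Take the derivative of $g$ of order $n/q$ in $u_l$. By the same computation as above, its image under $P_0$ has the nonzero class $(-\partial H/\partial u_l)^{n/q}$ in degree $ns$. Now (6.1) gives
$$o\le\frac{qa}{q-1}\le\frac{pa}{p-1}.$$
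This proves (3).

### Every allowed pair occurs

First let $j=0$. Write $o=a'/b'$, choose an integer $M>(b'+1)o$, and put
$$f_2=z_2^{b'+1}-u_3^{a'}z_2-u_4^M .$$
Over a Gauss point at the origin, $f_2$ has $b'$ roots of value $o$ and one root of larger value. By (3.3), a presentation containing $f_2$ has order at most $o$.

Give $z_2$ weight $o$ and the $u_l$ weight $1$. All monomials of $f_2$ have weight at least $(b'+1)o$. So at a root point, $v(D^\alpha f_2)\ge(b'+1-|\alpha|)o$. Hence $V(f_2)$ realizes the pair $(o,o)$ at the origin.

Now let $s<o$ be a pair allowed at closed points. Put $q=\max\{p,b\}$ and
$$f_1=z_1^q-u_1^{qs-1}u_2,\qquad X=V(f_1)\times V(f_2).$$
Then $(f_1,f_2)$ is a presentation at the origin over $k[u_1,\dots,u_4]$.

At a root point, $f_1$ vanishes, and so do its derivatives of order less than $q$ that involve $z_1$. A $u$-derivative of order $l$ has value at least $qs-l$, with equality for $\partial/\partial u_2$. So $f_1$ contributes exactly $(qs-1)/(q-1)$ to the minimum defining $\gamma$. This number is the bound in (2) or (3), so it is at least $o$. Thus the order of $X$ is $o$.

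Also $\operatorname{Sl}(0)=s$. For every $\varphi_1$ we have $\nu(f_1(\varphi_1))\le qs$, because $U_1^{qs-1}U_2$ is not a $q$-th power. So the slope is $s$.

Multiplying by $\mathbb A^1$ and taking the generic point of $\{0\}\times\mathbb A^1$ gives the same pairs at non-closed points. For the remaining pairs in (3), use $f_1=z_1^p-u_1^{pa}u_2$ at the generic point of the $u_2$-axis. The same argument applies, and $f_1$ now contributes $pa/(p-1)$.

For $j>0$, multiply these examples by $j$ copies of the node $x(x-y)=0$. Each copy adjoins $xW$ and $yW$ to $\mathcal G$. Eliminating these variables returns the previous presentation. ∎

## 7. Proof of Theorem C

Now $A$ is formally equidimensional of dimension $h$, and $r=h-j\ge1$. We use three classical facts.

* A Noetherian local ring is formally equidimensional if and only if it is equidimensional and universally catenary (Ratliff; see [Ma, §31]).
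* Let $B$ be such a ring, and let $\mathfrak p$ be a prime with $B/\mathfrak p$ regular. Then $\operatorname{mult}B=\operatorname{mult}B_{\mathfrak p}$ if and only if $\ell(\mathfrak p)=\operatorname{ht}\mathfrak p$ (Dade; see [Li]).
* The multiplicity of a formally equidimensional local domain of positive dimension is $\sum d_v\,v(\mathfrak m)$. The sum runs over the normalized Rees valuations of $\mathfrak m$, and the $d_v$ are positive integers (Rees's degree formula; see [RS]).

**Lemma 7.1.** For every frame, $w=\bar\nu^{[j]}(y)$ is $\infty$ or a rational number with denominator at most $\operatorname{mult}A$.

*Proof.* Assume $1<w<\infty$, and put $A'=A[T]_{\mathfrak mA[T]}$.

Let $P$ be a point of $A'$ with $v_P(u)>v_P(\mathfrak m)$. Then $v_P(y)=v_P(\mathfrak m)$. By Lemma 2.1(a), the direction of $P(y)$ has transcendence degree less than $j$ over $\kappa$. So the variety $\Lambda$ in the proof of that lemma does not dominate $\mathbb A^{jc}$. It follows that $v_P(L_1,\dots,L_j)=v_P(\mathfrak m)$.

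By the valuative criterion, the $h$ elements $(L,u)$ generate a reduction of $\mathfrak mA'$. The associativity formula gives
$$\operatorname{mult}A=\sum_{\mathfrak p}e(L;A'_{\mathfrak p})\,e(u;A'/\mathfrak p).$$
The sum runs over all minimal primes of $(L)$, since $A'$ is equidimensional and catenary. Hence $\operatorname{mult}(A'/\mathfrak p)\le\operatorname{mult}A$ for each $\mathfrak p$.

Finally, $w=v(y)/v(\mathfrak m)$ for a Rees valuation $v$ of some $A'/\mathfrak p$. The degree formula gives $v(\mathfrak m)\le\operatorname{mult}A$. ∎

So $\sigma_j(A)$ is attained when it is finite. This proves the first assertion of Theorem C.

Fix a frame with value $w$ and an integer $b\ge N$. Put
$$u'=u/t^N,\qquad y'=y/t^b,\qquad B=A[t,u',y'],\qquad \mathfrak M=(t,u',y'),\qquad Q=(t,y').$$
Reduction modulo $\mathfrak m$ in $A[t^{\pm1}]$ maps $B$ onto $\kappa[t]$, with kernel $\mathfrak a=(u',y')$. Moreover $B_{\mathfrak a}=A[t]_{\mathfrak mA[t]}$, which has dimension $h$ and the same multiplicity as $A$.

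By the dimension formula, applied modulo each minimal prime, $B_{\mathfrak M}$ is equidimensional of dimension $h+1$. It is universally catenary, so it is formally equidimensional.

**Lemma 7.2.**

(a) If $b/N\le w$, then $\operatorname{mult}B_{\mathfrak M}=\operatorname{mult}A$.

(b) Suppose $\operatorname{mult}B_{\mathfrak M}=\operatorname{mult}A$. Then $(b+1)/N\le w$ if and only if $B/Q$ is the polynomial ring $\kappa[u'_1,\dots,u'_r]$ and $\operatorname{mult}B_Q=\operatorname{mult}A$.

*Proof.* We compute analytic spreads by Lemma 2.1(b). As $t$ is a nonzerodivisor, it suffices to test points of $B_{\mathfrak M}$ with $v(t)<\infty$. These satisfy $v(\mathfrak m)>Nv(t)$.

(a) By Dade's criterion, it suffices to show that $\operatorname{tr}(\mathfrak a)\le h-1$ at all such points with $v(\mathfrak a)<\infty$.

If $b=N$, then $\operatorname{tr}(\mathfrak a)=\operatorname{tr}(\mathfrak m)\le h-1$. If $v(y')>v(u')$, then $\operatorname{tr}(\mathfrak a)\le r-1$. In the remaining case, $b>N$ and
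$$v(y)\le v(\mathfrak m)+(b-N)v(t)<\tfrac bN\,v(\mathfrak m)\le w\,v(\mathfrak m).$$
By Lemma 2.1(a), $\operatorname{tr}(y)\le j-1$. Hence $\operatorname{tr}(\mathfrak a)\le j-1+r=h-1$.

(b) We first show that $(b+1)/N\le w$ if and only if $\ell(QB_{\mathfrak M})\le j+1$.

Suppose $(b+1)/N\le w$. If $v(y')>v(t)$, then $\operatorname{tr}(Q)=0$. Otherwise $v(y)\le(b+1)v(t)<w\,v(\mathfrak m)$. Then $\operatorname{tr}(y)\le j-1$, and so $\operatorname{tr}(Q)\le j$.

Suppose instead that $(b+1)/N>w$. Lemma 2.1(a) gives a point of $A$ with $\operatorname{tr}(y)\ge j$ and $v(y)<\frac{b+1}Nv(\mathfrak m)$. Send $t$ to $\varpi T$, where $T$ is a Gauss variable and $v(\varpi)=v(y)/(b+1)$. Then $v(u')>0$ and $v(y')=v(t)>0$, so we obtain a point of $B_{\mathfrak M}$. If $v(y_1)=v(y)$, the residue of $y'_1/t$ is transcendental over the old residue field. Thus $\operatorname{tr}(Q)\ge j+1$. This proves the equivalence.

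Now $B/Q$ is a graded quotient of a polynomial ring in $r$ variables over $\kappa$. Hence
$$\ell(QB_{\mathfrak M})\ge\operatorname{ht}(QB_{\mathfrak M})\ge j+1,$$
and the last inequality is an equality exactly when $B/Q$ is that polynomial ring. Dade's criterion completes the proof. ∎

We can now compute the lengths of the tests.

*Lower bound.* Given a frame with value $w$, take $Q_l=(t,y/t^{N+l})$. By Lemma 7.2, these centres form a test as long as $(N+l+1)/N\le w$. This gives a test of length $\lfloor N(w-1)\rfloor$, or tests of all lengths if $w=\infty$.

*Upper bound.* Consider any test. We show by induction on $l$ that some frame satisfies
$$B_l=A[t,u/t^N,y/t^{N+l}],\qquad Q_l=(t,y/t^{N+l}),\qquad w\ge(N+l+1)/N .$$

Let $l=0$. The regular graded ring $B_0/Q_0$ is generated over $\kappa$ by the image of $\mathfrak m/t^N$. So it is a polynomial ring in $r$ variables of degree $N$. Choose a frame with $y/t^N\in Q_0$. Then $Q_0=(t,y/t^N)$, and Lemma 7.2 gives $w\ge(N+1)/N$.

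Let $l\ge1$, and put $b=N+l$. For the previous frame we have $B_l=A[t,u',y']$ and $b/N\le w$. So $\operatorname{mult}(B_l)_{\mathfrak M}=\operatorname{mult}A$ by Lemma 7.2(a).

The polynomial ring $B_{l-1}/Q_{l-1}=\kappa[u']$ embeds in $B_l/Q_l$, which is regular and graded of dimension $r$. The $r$ elements $u'_i$ are linearly independent and have the least positive degree. So they form a basis of the cotangent space at the vertex, and they generate $B_l/Q_l$.

Thus $y'_i\equiv H_i(u')\pmod{Q_l}$, where $H_i$ is a form of degree $b/N$ with coefficients in $A$, and $H_i=0$ if $N\nmid b$. Replace $y_i$ by $y_i-H_i(u)$. This gives a new frame with the same ring $B_l$ and the same ideal $\mathfrak M$, and now $Q_l=(t,y')$. By Lemma 7.2(b), the new frame has $w\ge(b+1)/N$. This completes the induction.

A test of length $\lambda$ therefore forces $\sigma_j(A)\ge1+\lambda/N$. Together with the lower bound and Lemma 7.1, this proves Theorem C. ∎

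## References

[BBE1] A. Benito, A. Bravo, S. Encinas, *The asymptotic Samuel function and invariants of singularities*, Rev. Mat. Complut. 37 (2024), 603–652; arXiv:2107.14188.

[BBE2] A. Benito, A. Bravo, S. Encinas, *The asymptotic Samuel functions and applications to resolution of singularities techniques*, arXiv:2506.14993.

[BEG] A. Bravo, S. Encinas, J. Guillán-Rial, *On some properties of the asymptotic Samuel function*, Math. Nachr. (2025); arXiv:2307.11489.

[BEP] A. Bravo, S. Encinas, B. Pascual-Escudero, *Nash multiplicity sequences and Hironaka's order function*, arXiv:1802.02566.

[BV1] A. Benito, O. Villamayor, *Monoidal transforms and invariants of singularities in positive characteristic*, Compos. Math. 149 (2013).

[BV2] A. Benito, O. Villamayor, *On elimination of variables in the study of singularities in positive characteristic*, Indiana Univ. Math. J. 64 (2015); arXiv:1103.3462.

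[HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[Li] J. Lipman, *Equimultiplicity, reduction, and blowing up*, in Commutative Algebra: Analytic Methods, Dekker, 1982.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[RS] D. Rees, R. Y. Sharp, *On a theorem of B. Teissier on multiplicities of ideals in local rings*, J. London Math. Soc. (2) 18 (1978).

[V1] O. Villamayor, *Hypersurface singularities in positive characteristic*, Adv. Math. 213 (2007).

[V2] O. Villamayor, *Equimultiplicity, algebraic elimination, and blowing-up*, Adv. Math. 262 (2014).
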